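# Self-Assembly of Arbitrary Shapes Using One RNAse Step: Meeting the Kolmogorov Bound without Scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the staged RNA assembly model, square tiles are made of DNA or RNA, and an enzyme can dissolve the RNA between stages. Demaine, Patitz, Schweller and Summers showed that in this model every shape $S$ of $n$ cells can be built from the optimal number $O(K(S)/\log K(S))$ of tile types, where $K$ is Kolmogorov complexity, after scaling by $O(\log n)$. We show that no scaling is needed. Every finite shape can be built exactly, with the same number of tile types, at temperature 2 and in a single container. The construction has eight stages, one of which applies the enzyme. The final assembly is unique and fully connected, each of its tiles can be given a prescribed mark, and no garbage remains.

## 1 Introduction

Tile self-assembly [10, 14] models molecules as squares that stick together along matching sides. Every tile type must be designed and synthesized, so the number of types measures the size of a molecular program. A central question is how small a program can build a given shape.

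A shape $S$ needs $\Omega(K(S)/\log K(S))$ tile types. Soloveichik and Winfree [13] met this bound for a magnified copy of $S$, but the magnification must hold an entire computation and has no computable bound. Demaine, Patitz, Schweller and Summers [7] reduced the scale factor to $O(\log n)$ in the *Staged RNA Assembly Model* (SRAM) of Abel et al. [1], where the computation can be dissolved after use. They reached scale 1 for shapes that decompose suitably into rectangles.

Luchsinger, Schweller and Wylie [9] describe constant scale as the "holy grail" that this result left open. It has since been reached by changing the model:

- Schiefer and Winfree [11] couple tiles to a chemical reaction network.
- The construction of [9] uses repulsive glues, and has scale 24 and bounded garbage.
- Alseth, Hader and Patitz [3] build unscaled shapes from encodings, using three-dimensional tiles that switch their glues on and off, again with bounded garbage.

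Staging alone gives constant scale when the number of stages grows with the shape [6]; see also [4]. To our knowledge, $O(\log n)$ is still the best published scale for general shapes in the SRAM.

**Our results.** We achieve scale 1 for every shape in the SRAM itself, with optimal tile complexity, constantly many stages and one use of the enzyme (Theorem 1). The construction is fully connected and fully addressable. We also show that neither the enzyme nor the use of several tile addition stages can be dropped (Theorem 2).

| Shapes and model | Tile types | Stages | Scale | Connectivity |
|---|---|---|---|---|
| All shapes, seeded model [13] | $O(K/\log K)$ | 1 | unbounded | partial |
| All shapes, SRAM [7] | $O(K/\log K)$ | 2 | $O(\log n)$ | full |
| Rectangle-decomposable shapes, SRAM [7] | $O(K/\log K)$ | 2 | 1 | full |
| **All shapes, SRAM (Theorem 1)** | $O(K/\log K)$ | 8 | **1** | full |

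*Table 1. Here $K=K(S)$ and $n=|S|$.*

An unscaled shape leaves no room for addresses or for wires that carry its description. Our system therefore guesses a scaffold for the shape, and then disables every wrong guess. This works because a single wrong position is enough to expose a guess.

Several ingredients are borrowed. Schweller, Winslow and Wylie [12] evaluate quantifiers with test assemblies that survive a stage exactly when they find no partner, and we use that device twice. Discarding the detectors that recognize the correct object is the negative selection principle of Forrest et al. [8]. Casting DNA in an RNA scaffold comes from [7]. Encoding a program in few tile types is due to [2, 13], and zig-zag computation is standard [5, 10].

The theorem concerns the abstract model. It relies on unlimited supplies and on every stage running to completion, and its constants are far too large for a laboratory.

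## 2 Preliminaries

A *cell* is a point of $\mathbb Z^2$. Two cells are *adjacent* if their $\ell_1$ distance is 1, and they *touch* if their $\ell_\infty$ distance is 1. An *edge* is a pair of adjacent cells. A *shape* is a nonempty finite set of cells that is connected under adjacency. We write $K(S)$ for the length of a shortest program that lists $S$. For $\chi:S\to\{0,1\}$, we write $K(S,\chi)$ for the length of a shortest program that lists $S$ together with $\chi$.

The model is defined in Section A.1. The temperature is 2. Glues of strength 2 are *strong*, and glues of strength 1 are *weak*. Two glues *match* if they have the same label and lie on opposite sides of their tiles. A glue of an assembly is *exposed* if it faces an empty cell.

A *part* is a connected assembly in which every tile has its own type, and any two adjacent tiles share a strong glue used nowhere else. To *add* a part is to add its tile types.

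### 2.1 Complexity Measures

The *tile complexity* of a system is the number of tile types over all stages. Its *stage complexity* counts both tile addition stages and enzyme stages, called BREAK stages. An assembly is *fully connected* if all adjacent tiles bind. A construction is *fully addressable* if every tile of the final assembly can be given a prescribed binary mark.

### 2.2 Frames and Filling

We use two routine tools, proved in Sections A.2 and A.3.

A *blueprint* is a finite set of pairwise nonadjacent rectangles $[0,L)\times[y,y+h)$, called *bars*, where $L$ is even and $4\le L\le h$. It may prescribe glues from a fixed finite set on the boundary of a bar, either within one cell of a corner or along the top with period 240. A *frame* for the blueprint is an assembly consisting of the bars, with these glues, and a *base* in the half-plane $x<0$.

**Lemma 1.** *Fix a Turing machine, and suppose that on input $\pi$ it outputs a nonempty finite list of blueprints. Then there is a set of $O(|\pi|/\log|\pi|)$ RNA tile types with finitely many producible assemblies, whose terminal assemblies are frames for the listed blueprints. Every listed blueprint occurs. Apart from the prescribed glues, the set uses only glues of its own.*

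Now let $P$ be a part whose outer glues are divided into *inputs* and *outputs*. A *site* of $P$ in an assembly $A$ is a placement of $P$ on empty cells such that every input faces a tile of $A$, and $P$ binds to $A$ with total strength at least 2.

**Lemma 2.** *Let $\mathcal A$ be a finite set of assemblies, no two of which combine, and let $\mathcal P$ be a finite set of parts. Suppose that:*

1. *every part has a site, and distinct sites in one assembly are disjoint;*
2. *outer glues of parts do not match one another, and outputs match no glue of $\mathcal A$;*
3. *whenever an input matches an exposed glue of $A\in\mathcal A$, placing its part so as to form that bond gives a site.*

*Then adding $\mathcal P$ to $\mathcal A$ yields finitely many producible assemblies. The terminal ones are the members of $\mathcal A$ with all their sites filled.*

## 3 The Comb Construction

**Theorem 1.** *For every shape $S$ and every $\chi:S\to\{0,1\}$, there is a staged RNA assembly system with tile complexity $O(K(S,\chi)/\log K(S,\chi))$ and eight stages, one of them a BREAK, whose last stage has exactly one terminal assembly. This assembly has shape $S$, is fully connected, and carries the mark $\chi(p)$ at each cell $p$.*

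Constant $\chi$ gives tile complexity $O(K(S)/\log K(S))$. The rest of this section proves the theorem.

The scaffold is a *comb* whose thin teeth run through the area of $S$. Each tooth grows nondeterministically and spells a word describing the pattern around it. Exactly one comb, the *true comb*, describes $S$.

A *probe* reaches between two teeth and tests for one letter at one position. Probes are also guessed. Those that would bind to the true comb are captured by *decoys*, which are computed from the program for $S$. The surviving probes bind to the wrong combs and trigger an RNA coating. Only the true comb stays bare, and the remaining tiles of $S$ are cast around it.

```
+------+============ ceiling ===============
|      |                  ======= arm ======+-------+
| comb |   #     #     #  |  #     #     #  |       |
| base |   #     #     #--|  #     #     #  | probe |
|      |   #     #     #     #     #     #  | base  |
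+------+============= spine ================|       |
                                    anchor o|       |
        ============= floor ================+-------+
```

*Figure 1. A probe testing the third tooth of a comb.*

The teeth must cross $S$, so they contain DNA, and the DNA of wrong combs survives the enzyme. We arrange that it falls into pieces of bounded size. The true comb leaves one vacancy for each kind of piece, so all of them are used up.

| Stage | Added | Effect |
|---|---|---|
| 1 | frames and small parts | components form |
| 2 | starters | combs and probes grow; decoys capture probes |
| 3 | anchor tile | wrong combs are coated |
| 4–6 | halos and middles; even fields; odd fields | the true comb is filled in |
| 7 | BREAK | DNA pieces reassemble |
| 8 | wall tiles | the last holes are filled |

### 3.1 Walls and Sections

*Box* $(k,j)$ consists of the cells whose offsets from its *centre* $(120k,120j)$ lie in $[-60,59]^2$. We use the boxes with $1\le k\le W$ and $0\le j\le H$. Choose $W$ and $H$, and translate $S$, so that $S$ lies in the *inner* boxes, those with $2\le j\le H-1$.

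A *wall* is a triple of distinct cells $r,t,s$ such that $t$ touches $r$ and $s$, but $r$ does not touch $s$. Its cells occupy three consecutive columns or three consecutive rows. Walls are the places where the DNA in a tooth will be interrupted.

**Lemma 3.** *One can compute a wall within $\ell_\infty$ distance 4 of the centre of each box so that the following holds. The set $S'$ obtained from $S$ by deleting all wall cells is a shape, and each component of $S\setminus S'$ is joined to $S'$ by at least two edges. In boxes that are not inner, the wall has offsets $(-1,0),(0,0),(1,0)$.*

The proof is in Section A.4.

Let $(a,b)$ be the offset of the middle cell $t$ of a wall. If the wall occupies three consecutive columns, the *route* through its box has the corners

$$(0,-60),(0,-40),(20,-40),(20,-20),(a,-20),(a,20),(20,20),(20,40),(0,40),(0,60).$$

Otherwise it has the corners

$$(0,-60),(0,-40),(20,-40),(20,b),(-20,b),(-20,40),(0,40),(0,60).$$

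The routes in one column of boxes form a path, which we continue straight up at the top. Offsetting this path by $\lambda\in\{-2,\dots,2\}$ cells to its right gives *lane* $\lambda$.

Segments of the path have length at least 16, and nonconsecutive segments are at least 16 apart. So the lanes are disjoint induced paths, and a cell in lane $-1$, 0 or 1 has neighbours only in its own lane and the two lanes beside it.

Each wall has one cell in each of the lanes $-1,0,1$. Since consecutive wall cells touch, no cell of these lanes before the wall is adjacent to one after it. The two cells of lanes $\pm2$ adjacent to the wall are its *spacers*.

For $0\le j<H$, *section* $(k,j)$ consists of the five lanes strictly between the walls and spacers of boxes $(k,j)$ and $(k,j+1)$. Section $(k,H)$ runs from the last wall up to row $120H+70$. Different sections are not adjacent. Within a section:

- lanes $\pm1$ are the *rails*; the rail in lane $(-1)^j$ is *new* and the other is *old*;
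- lanes $\pm2$ are the *halos*;
- lanes $-1,0,1$ together are the *core*.

Four edges of each section will be weak.

- The *cut* joins the first cell of the new rail to the wall cell before it.
- The *east port* joins lanes 1 and 2, and the *west port* joins lanes $-1$ and $-2$. Each lies in row $120j+60$ or $120j+61$. Its end in lane $\pm2$ is its *port cell*.
- The *rung* joins the new rail to lane 0, in row $120j+64$ or $120j+65$. Its end in lane 0 is the *rung cell*. The rest of lane 0 forms two *middles*.

For each port and rung, take the lower candidate edge, unless both its ends lie in $S$ and the upper candidate has an end outside $S$.

Sections with $1\le j\le H-1$ are *working* sections. Of the other sections, which miss $S$, we keep only the rails and the rung cell.

### 3.2 The Target Assembly

The *datum* $\gamma(k,j)$ of a box records:

- the parities of $k$ and $j$, and whether $j=0$;
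- which of the box and its four neighbours are inner;
- the offsets of its wall;
- the restrictions of $S$ and $\chi$ to the offsets $[-61,60]^2$.

Boxes outside our range have a dummy datum. The number of possible data is an absolute constant.

The *field* of an inner box consists of its cells that lie in no section or wall. It is *even* or *odd* according to $k+j$. Sections, fields and walls are called *groups*. Each group has a *name*, consisting of its kind and the following data.

| Group | Data in its name |
|---|---|
| working section $(k,j)$ | all $\gamma(k',j')$ with $k-1\le k'\le k+1$ and $j-1\le j'\le j+2$ |
| section $(k,0)$ | $\gamma(k,0)$ and $\gamma(k,1)$ |
| section $(k,H)$ | $\gamma(k,H)$ |
| even field | the data of its box and the eight surrounding boxes |
| odd field or wall | the datum of its box |

Order the kinds as sections, even fields, odd fields, walls. Distinct groups of one kind are never adjacent, and the name of a group determines the names of all later groups adjacent to it.

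Label each edge whose ends both lie in groups by its position modulo 240 and the name of the later of the two groups, which may coincide. Label the ports of nonworking sections in the same way, using the name of the section. All other edges get the null glue. Cuts, ports and rungs are weak, and all other labelled edges are strong.

For a cell $p$ in a group, let $\alpha(p)$ be a tile with the labels of the four edges at $p$. It is DNA with mark $\chi(p)$ if $p\in S$, and RNA otherwise. The following facts are immediate.

**(F1)** The tile $\alpha(p)$ is determined by $p \bmod 240$ and the name of its group. We take this pair as its type, so there are $O(1)$ types.

**(F2)** A label determines which ends of its edge lie in $S$, and the kinds of group and the lanes in which they lie.

**(F3)** A weak edge with both ends in $S'$ is one side of a $2\times2$ block that lies in $S'$ and in one section, and whose other three sides are strong. For a rung, the block lies in the core. Hence $S'$ is connected through strong edges.

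Every cell of $S$ lies in a group, so $\alpha|_S$ is fully connected and correctly marked. It will be the final assembly.

### 3.3 Combs, Probes and Caps

**Letters.** The names of sections are *letters*. We introduce two further kinds.

For every datum $\gamma$ of a box in our range there is a *stop letter*. It describes a section like $(k,H)$ that begins at a wall with datum $\gamma$ and ends 70 rows above the centre of that box. Its ports and rung use the lower rows, and it is all RNA. The names of the sections $(k,H)$ are among the stop letters.

Every working letter $\sigma$ has a *twin* $\sigma^\circ$ with the same geometry.

Each letter has a *lower datum*, that of the wall where it begins. Unless it is a stop letter, it also has an *upper datum*.

**Rails and joints.** Each letter has two parts: its new rail, and its old rail together with the rung cell. They use the tiles defined in Section 3.2.

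The parts of a twin $\sigma^\circ$ are RNA copies of those of $\sigma$. The name $\sigma^\circ$ replaces $\sigma$ on their inner edges, ports and rung, and their glues facing the middles are null. Their strong glues facing the halos, and their glues facing walls, are unchanged.

For each datum and each lane $\pm1$, a *joint* is an RNA tile standing in for the wall cell in that lane. It has the two labels along the lane, and null glues on its other sides. For data from row $j=0$, we replace the lower glue by a strong start glue and call the joint a *tooth starter*.

The new rail changes lanes from one section to the next, and data record the parity of $j$. So a chain of rails and joints meets a weak cut at every second wall. Leaving out the starters, the maximal strongly bound chains are the following *units*:

1. a new rail, a joint and an old rail, where the upper datum of the first letter is the lower datum of the second;
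2. the new rail of a stop letter;
3. an old rail whose lower datum is from row 0.

In forms 1 and 3, one more joint follows the old rail unless its letter is a stop letter.

**The comb frame.** Put $X=120W+100$, $w=X$, $H'=H+w$ and $Y=120H'+80$. The comb frame has its base in $x<60$, and two bars.

- The *spine* is $[60,X)\times[-w,0)$. It offers start glues to the tooth starters at $(120k\pm1,0)$ for $1\le k\le W$.
- The *ceiling* is $[60,X)\times[Y,Y+w)$.

An RNA *anchor tile* binds strongly below the spine at $(X-1,-w-1)$, and has a weak *anchor* glue on its south side.

A *comb* is this frame with a tooth on each pair of starters. Tooth $k$ consists of the rails and joints for any word $\sigma_0\cdots\sigma_h$ such that $h\le H'$, the lower datum of $\sigma_0$ is $\gamma(k,0)$, each upper datum equals the next lower datum, and $\sigma_h$ is a stop letter.

For each working letter, choose one section with that name and call it the *socket* of the letter. In the *true comb*, tooth $k$ spells the names of sections $(k,0),\dots,(k,H)$, except that each socket has the twin letter. Every other comb is *wrong*.

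**Probes.** For each $1\le k\le W$ there is a probe frame with its base in $x\ge X$, and two bars.

- The *arm* is $[120k+60,X)\times[120H+80,\,120H+80+w)$.
- The *floor* is $[60,X)\times[-2w-1,-w-1)$. It has the anchor glue on top of $(X-1,-w-2)$.

A *ladder* of RNA dominoes grows down from the arm in columns $120k+60$ and $120k+61$. Domino $D_i$ covers rows $120H+79-i$ and $120H+78-i$, in the west column if $i$ is even and in the east column otherwise. It binds weakly to $D_{i-2}$ above it and weakly to $D_{i-1}$ beside it. Two kinds of domino suffice. The *ladder starters* are $D_0$ and the lower cell of $D_{-1}$, and each binds strongly to the arm.

A *tip* is an RNA part that can attach in place of a west domino and offers nothing to further dominoes. One of its two rows extends west to column $120k+2$, and ends in the label of an east port. There is a tip for each letter and each of the two rows.

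A *probe* is a probe frame whose ladder has ended in a tip or has been stopped by the floor. It is a *self probe* if its tip has the position and label of an east port of the true comb.

**Decoys.** For each east port of the true comb, say in tooth $k$ and row $y$, there is a *decoy*. It is a frame with its base in $x<60$, and two bars.

- The bar $[60,X)\times[-w-1,0)$ has the anchor glue below $(X-1,-w-1)$.
- The bar $[60,120k+2)\times[y,y+w)$ has the label of that port on the east side of $(120k+1,y)$.

All blueprints can be computed from a shortest program for $(S,\chi)$. We apply Lemma 1 three times with disjoint private glues, translating the frames and reflecting the probe frames. Everything else uses $O(1)$ tile types, which gives the claimed tile complexity.

**Caps.** The *outline* of a comb is the following path. It starts at the lowest west port cell of tooth 1, climbs lane $-2$, crosses just above the stop section, and descends lane 2 to row 0. It then runs east to lane $-2$ of the next tooth, and continues in this way. It ends at the lowest east port cell of tooth $W$. The piece between two consecutive port cells is determined, up to translation, by their two labels.

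Suppose labels $\ell,\ell'$ occur consecutively on some outline, traversed in direction $d$ (forward or backward). The *cap* $(\ell,\ell',d)$ is an RNA part covering the cells after the port cell of $\ell$, up to and including the port cell of $\ell'$. It has three weak glues:

- a *link* labelled $(\ell,d)$, facing the first port cell;
- the port label $\ell'$;
- a link labelled $(\ell',d)$, facing onward from its last cell.

The last cell of a tip with port label $\ell$ offers the links $(\ell,d)$ for both directions.

Every weak glue used so far has an output side and an input side:

| Weak glue | Output on | Input on |
|---|---|---|
| cut, rung | unit; tooth starter (cut only) | unit |
| ladder glues | domino, ladder starter | domino, tip |
| port | unit, decoy | tip, cap |
| anchor | decoy, anchor tile | probe frame |
| link | tip, cap | cap |

### 3.4 Selecting the True Comb

Stage 1 adds the tiles for the frames, rails, joints, dominoes, tips and caps, but no starters. Stage 2 adds the tooth and ladder starters. Stage 3 adds the anchor tile. We call an unattached unit, domino, tip or cap *loose*.

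**Lemma 4.** *The terminal assemblies of stage 1 are the frames and the loose pieces.*

*Proof.* Apart from the growth of frames, the available strong glues build exactly the loose pieces. It suffices to check that two of the listed assemblies never form two weak bonds, since the same then holds for their subassemblies.

By the table, assemblies of different kinds feed each other in at most one direction. A unit feeds only units that begin higher, and a domino feeds only lower dominoes. Two caps feeding each other would be $(\ell,\ell',d)$ and $(\ell',\ell,d)$, with opposite displacements. But both move in the same vertical direction if $\ell,\ell'$ are ports on the same side, and in the same horizontal direction otherwise. So both bonds would have to be inputs of one assembly.

The two inputs of a unit come from units in different lanes. The two ladder inputs of a domino or tip come from different columns. No listed assembly offers a port together with a link or ladder glue. A probe frame has only one input. ∎

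**Lemma 5.** *The terminal assemblies of stage 2 are all the combs, the caps, the probes that are not self probes, and the decoys, each bound to a self probe.*

*Proof.* Starters bind strongly to their frames, and the starter of an old rail binds strongly to a unit of form 3. Every other attachment needs two weak bonds.

Inductively, unbound weak inputs occur only on loose pieces, and as the anchor and port inputs of complete or partial probes. Nothing that offers an anchor or port takes an input from a probe. Together with the proof of Lemma 4, this shows that both bonds are inputs of one assembly. We consider each possible receiver.

*Units.* A unit needs outputs from both lanes of one tooth, so it attaches only to a comb frame carrying both starters of that tooth. Suppose the last old rail of the tooth has letter $\sigma_i$. The rung label forces the next unit to have the new rail of $\sigma_i$. If $\sigma_i$ is a stop letter, this completes the tooth. Otherwise the old rail of the unit chooses any $\sigma_{i+1}$ with the right lower datum, provided the unit fits below the ceiling.

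Units are complete by Lemma 4. A stop section in position $H'$ fits, but a unit reaching the wall in row $H'+1$ does not. So a letter in position $i$ that is not a stop letter has $i<H'$, and a stop letter can always follow it. Thus the finished teeth are exactly those in the definition of a comb.

Every unit attaches somewhere. For form 3 it attaches to a starter. Otherwise, follow a true tooth up to a position where the first letter of the unit can be chosen. The unit then fits, because $H+1\le H'$.

*Dominoes and tips.* These need both columns of a ladder, so they attach only below an arm. The floor bounds the ladder, and a tip ends it. Every kind of domino and tip attaches somewhere.

*Probes.* A probe needs an anchor and a port, and only decoys offer both. The anchor fixes their relative position, so a probe bound to a decoy is a self probe. Conversely, a self probe does not overlap the decoy for its port, so the two bind. Every decoy has such a probe.

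*Caps, and tips using their port.* These would need an assembly that offers a port together with a link or ladder glue. The only candidate is a decoy bound to a probe, and its one port is covered. ∎

**Lemma 6.** *At the end of stage 3, the true comb has gained only the anchor tile. Every wrong comb has gained the anchor tile and one probe, and its outline is completely occupied. All other terminal assemblies are caps, probes or bound decoys left from stage 2.*

*Proof.* The anchor tile binds to every comb. A probe can then bind only through the anchor and an east port, and it covers the anchor. No self probe remains, so no probe binds to the true comb. Without a probe there is no link, so no cap binds to it either.

In a wrong comb, let $k$ be the easternmost wrong tooth, and let $j$ be the first position where it differs from the true tooth. Then $j\le H$. Consider the probe whose tip has the position and label of the east port of that section. It is not a self probe, so it is present.

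This probe does not overlap the comb. Its arm passes below the ceiling and above the teeth east of $k$, which are true. Its ladder and tip stay in rows at least 59, and the ladder avoids the lanes, which lie within 22 columns of the box centres. The tip meets the lanes only in the port cell. The floor and base are clear of the comb frame. So the probe can bind, and the comb is not terminal until some probe has bound.

Now take any comb with a probe bound at tooth $k$. The teeth east of $k$ stop in positions at most $H$, since otherwise they would cross the arm. The outline therefore meets the probe only in the port cell occupied by its tip, and it avoids the ceiling.

A link $(\ell,d)$ and the next port in direction $d$ admit exactly one cap, which covers the next piece of the outline. A cap cannot attach anywhere else, since its shape places its port input at that next port. Caps thus spread from the tip in both directions until the outline is full. Their inputs are bound on attachment, so no other attachment becomes possible. ∎

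All three stages have finitely many producible assemblies, by Lemma 1 and the bounds set by the ceiling and floor.

### 3.5 Filling In the True Comb

We add parts made of the tiles $\alpha(p)$ in three stages:

- stage 4 adds the halos and middles of working sections;
- stage 5 adds the components of even fields;
- stage 6 adds the components of odd fields.

The inputs of a part are its glues facing rails, rung cells or parts from earlier stages. Its outputs face later groups.

We check the hypotheses of Lemma 2. Parts added in one stage have no matching outer glues. Their outputs match nothing yet present; in particular, joints have wall labels only on edges along the rails. Each input carries the name of its own group and its position, and so determines the part and its placement.

In stage 4, an input of a middle is matched only in a section with the corresponding working letter, in any comb. Its cells there are empty and its inputs are all matched.

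An input of a halo is matched only by a rail with its letter or the twin letter, or by a decoy. The ports of decoys are covered. In a wrong comb, the halo cells of all these sections lie on the outline and are occupied. In the true comb, every working section has a site for each of its two halos. At a socket the port labels differ, but the strong inputs still match. So halos form on the true comb and nowhere else.

Fields are adjacent to no rail or middle, so their inputs can be matched only on the true comb. There the matching glues occur exactly where a field with that name belongs. Every component of a field borders a halo, and all cells facing its inputs are already occupied. So each component has its intended sites and no others.

By Lemma 2, the DNA present after stage 6 is as follows.

- The true comb has the tile $\alpha(p)$ at every $p\in S'$ outside the cores of the sockets, and no other DNA.
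- In a wrong comb, each section with a working letter $\sigma$ contains a copy of the DNA tiles that $\alpha$ places in a core named $\sigma$. There is no other DNA.

### 3.6 Dissolving the Scaffold

Stage 7 is the BREAK. By (F3), every connected component of the remaining DNA is held together by strong bonds. To see this for the true comb, note that every weak edge in $S'$ has an end in a core. If both ends remain, its section is not a socket, so its whole $2\times2$ block remains. The pieces released by the BREAK are therefore exactly these components.

Give each piece a *home* in $\alpha|_{S'}$. A piece of the true comb is at home where it was built. A piece of a wrong comb lies in a single core, because cores are not adjacent. If that core has letter $\sigma$, the home of the piece is the corresponding place in the socket of $\sigma$.

Every component of every socket core is released. Indeed, replacing the twin by its working letter in the true comb gives a wrong comb containing that core. Hence the homes partition $S'$.

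Consider an exposed glue on a piece. If its edge has an end outside $S$, then by (F2) no DNA tile matches it. If its edge has an end in a wall, no matching tile is present. Every other exposed glue lies on an edge between a core and a halo. Its core side is exposed only on pieces from wrong combs. For each such label, the halo side is exposed in exactly one place, the socket of its letter.

Every bond therefore puts two pieces in the same relative position as their homes. So every producible assembly is a translate of a union of pieces at home. If this union is not all of $S'$, then by (F3) a strong edge joins it to a missing piece, which can attach. The only terminal assembly of stage 7 is $\alpha|_{S'}$.

Stage 8 adds the components of $S\setminus S'$ as parts, with the tiles $\alpha(p)$. Their inputs are the glues facing $S'$. These carry the datum of the wall, so they match only where that part belongs. Their outputs face cells outside $S$ and match nothing, by (F2). Each part binds along at least two edges, by Lemma 3. By Lemma 2, the only terminal assembly is $\alpha|_S$. This proves Theorem 1. ∎

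## 4 Optimality of the Construction

The following standard arguments show that the tile complexity cannot be improved, and that both features of the model are needed. Parts 1 and 3 adapt arguments of [13].

**Theorem 2.** *Fix a number of stages $s$.*

1. *A system with at most $s$ stages that uniquely produces $S$ has $\Omega(K(S)/\log K(S))$ tile types.*
2. *A system with only one tile addition stage needs $n$ tile types to produce an unscaled $1\times n$ line.*
3. *There is no computable $f$ such that every shape $S$ can be uniquely produced at scale at most $f(|S|)$, with $O(K(S))$ tile types, in $s$ stages without a BREAK.*

*Proof.* (1) A system with $t$ tile types is described by $O(t\log t)$ bits. Each stage is finite and can be simulated, so $K(S)=O(t\log t)$.

(2) All bonds in a stable line are strong. If a tile type repeats, the tile addition stage produces arbitrarily long lines and never ends.

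(3) Without a BREAK, every producible assembly grows into a final one, and so has at most $f(|S|)^2|S|$ tiles. We can therefore decide whether a given system produces $S$ at an allowed scale. The least number $t(S)$ of tile types is then computable. It is unbounded, since boundedly many tile types give only finitely many shapes. The first $S$ with $t(S)\ge N$ has $K(S)=O(\log N)$, which contradicts $t(S)=O(K(S))$. ∎

With eight stages, the tile complexity of every unscaled shape is thus $\Theta(K(S)/\log K(S))$. We do not know the least number of stages for which this holds.

## A Appendix

### A.1 The Staged RNA Assembly Model

A *tile type* is a nonrotatable unit square made of DNA or RNA, with a glue on each side. A glue has a label and a strength 0, 1 or 2. An *assembly* is a finite placement of tiles, taken up to translation. Adjacent tiles bind with the strength of their abutting glues if these match. An assembly is *stable* if every division of it into two sets breaks bonds of total strength at least 2.

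Two stable assemblies *combine* if they can be positioned without overlap so as to bind with total strength at least 2. As usual in the two-handed model, no path of motion is required.

A stage begins with a set of assemblies, each in unlimited supply. The *producible* assemblies are those obtained by repeated combination. A producible assembly is *terminal* if it combines with no producible assembly. We require every stage to have finitely many producible assemblies. As in [6, 7], only the terminal assemblies pass to the next stage.

A *tile addition stage* begins with those assemblies and the single tiles of some chosen types. A *BREAK stage* begins with the maximal stable subassemblies that remain after deleting their RNA tiles. A system *uniquely produces* $S$ if every terminal assembly of its last stage has shape $S$. It does so *at scale* $c$ if it uniquely produces the shape obtained by replacing each cell of $S$ with a $c\times c$ block.

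### A.2 Details of the Frames (Lemma 1)

Write the integer with binary expansion $1\pi$ in base $B=2^{\lceil(\log_2|\pi|)/2\rceil}$, preceded by the digit $B-1$. A seed column of $O(|\pi|/\log|\pi|)$ distinct, strongly bound tiles displays these digits. A Turing machine with $O(1)$ states and $B+O(1)$ symbols recovers $\pi$, converting each digit by repeated decrementing.

The machine then computes the list of blueprints. It selects one by guessing a fixed number of bits and reducing modulo the length of the list. Finally it writes the first column of each selected bar at the appropriate height.

Simulate this machine by the usual zig-zag tiles [5, 10], with columns growing alternately up and down. This takes $O(B)$ tile types. From the last column, each bar grows as a zig-zag of fixed height. It starts with $L/2$ tally symbols and erases one in each pair of sweeps. Its glues carry the column number modulo 240, the prescribed boundary glues, and whether the tally is about to run out. This takes $O(1)$ further types. Discard all types that occur in no frame.

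It remains to check the two-handed dynamics. Orient each bond in the direction of growth, and record the orientation in its label. The first seed tile has no input. Every other tile has one strong input or two weak inputs. A bond points either to the next column or along its own column in the sweep direction, so no assembly contains a directed cycle.

We claim that every producible assembly grows from one *root* tile by adding single tiles through all their inputs. Suppose two such assemblies combine. Only their roots have unbound inputs, and they cannot feed each other's roots without creating a cycle. So one supplies all the inputs of the other's root, which proves the claim by induction.

The root's type occurs at some place in a frame. Zig-zag growth is never blocked, so everything grown from the root can also be grown at that place. Every producible assembly is therefore a subassembly of a frame, and there are finitely many. If its root is not the first seed tile, it can attach to the tiles on which that place depends. Otherwise it can grow until it is a complete frame. ∎

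### A.3 Details of Filling (Lemma 2)

We claim that every producible assembly is either a connected fragment of one part, or a member of $\mathcal A$ with some cells of its sites correctly filled.

Two fragments bind only through an inner glue, and so form a fragment of the same part. A fragment binds to an assembly of the second kind through an inner glue or an input. In both cases it lands in a site, by hypothesis 3.

Suppose two assemblies of the second kind combine. The inputs of their added tiles are covered, and the outputs match nothing. They cannot bind using only their original tiles, since members of $\mathcal A$ do not combine. So they bind through an inner glue of some part, and both have a site of that part in the same place. Then both have a tile facing the same input, and they overlap. This contradiction proves the claim, and with it finiteness.

An incomplete fragment or a partly filled site can gain a tile through a strong inner glue. A complete part can attach at an empty site. An assembly with all its sites filled exposes no glue matching a part. The terminal assemblies are therefore as stated. ∎

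### A.4 Details of the Walls (Lemma 3)

Call the cells outside a shape $T$ *free*. We first prove a local statement: *if $v\in T$ and no wall of free cells lies within $\ell_\infty$ distance 3 of $v$, then $v$ has at least two neighbours in $T$, and $T\setminus\{v\}$ is connected.*

Any three neighbours of $v$ form a wall, so at most two are free.

Let $u$ be a free cell touching $v$, and let $C$ be its component among the free cells under touching. Any two cells of $C$ touch. Otherwise, either a shortest touching path from $u$ begins with a wall, or $u$ is the middle cell of a wall. In both cases that wall is within distance 3 of $v$.

So $C$ fits in a $2\times2$ square. It is a single cell, a domino, a diagonal pair, an L-tromino or the full square. In each case the cells outside $C$ that touch $C$ form a cycle under adjacency. This cycle lies in $T$, and it stays connected when $v$ is removed.

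Now walk around the eight cells touching $v$. Each maximal run of free cells lies in one such component $C$. The cells flanking the run lie on the cycle around $C$, so they are connected in $T\setminus\{v\}$. Hence all cells of $T$ touching $v$ lie in one component of $T\setminus\{v\}$. This proves the local statement.

Start with $T=S$, and treat the inner boxes in turn. Visit the offsets $(-1,0),(0,0),(1,0)$ in order. At each visit, if no wall of free cells lies within distance 4 of the centre, delete the visited cell from $T$ if it is present. By the local statement, $T$ remains a shape. After the three visits there is a wall of free cells within distance 4, since otherwise the three visited cells would form one. Choose such a wall.

Finally, restore the deleted cells that lie in no chosen wall. Each had two neighbours in $T$ when it was deleted, and at most one of these was deleted later. So restoring them preserves connectivity, and the result is $S'$.

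In any component of $S\setminus S'$, consider the cell deleted last. It had two neighbours in $T$ at that time. Neither belongs to the component, so both lie in $S'$. ∎
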